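\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\bS}{\mathbf S}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Real zeros and long memory]{Non-central limit theorems for the real zeros of random trigonometric polynomials with long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

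\begin{abstract}
We study the real zeros of trigonometric polynomials of degree $n$ whose coefficients are a function $H$, possibly discontinuous, of a stationary Gaussian sequence with correlations of order $k^{-\alpha}$, $0<\alpha<1$. The mean number of zeros is universal, but the fluctuations are not, even in order of magnitude. To every non-affine $H$ we attach an index $q\in\{1,2\}$. Throughout the range $q\alpha<1$, the zero set fluctuates at scale $n^{1-q\alpha/2}$, and the counts in all arcs are driven by a single random variable, Gaussian if $q=1$ and of Rosenblatt type if $q=2$. In particular, there are random polynomials with coefficients $\pm1$ whose number of zeros has a variance of any prescribed order $n^{\theta}$, $1<\theta<2$, and a non-Gaussian limit law.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Universality and its limits}
How much of the law of the coefficients can be read from the number of real zeros of a random trigonometric polynomial of large degree $n$? For independent, identically distributed, centered coefficients with finite variance, the mean reveals nothing, since it is always equivalent to $2n/\sqrt3$, see \cite{Fla17}. In the Gaussian case, the variance grows linearly and a central limit theorem holds \cite{GW11,AL13}. For other laws with enough moments, the variance is still linear, with a constant shifted by the kurtosis \cite{BCP19,DNN22}.

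\medskip
Stationary Gaussian coefficients behave much like independent ones. The mean keeps the same asymptotics under weak assumptions on the spectral density, which allow long memory \cite{ADP19,APP22}. So does the variance when this density is continuous and positive \cite{Gas21}.

\medskip
Angst, Nguyen and Poly \cite{ANP24} made the first step towards coefficients that are neither independent nor Gaussian. They proved that the mean is universal for $m$-dependent arrays, and for functions $H(X_k)$ of a Gaussian sequence with fast decorrelation, the sign function being their guiding example. They also asked how correlations act on the variance, and whether dependence can produce new phenomena.

\medskip
We answer these questions for the model $H(X_k)$ with long memory. When the memory is long enough, three features appear that are absent from the results above. The variance grows faster than $n$, the limit law may be non-Gaussian, and the counts in disjoint arcs become perfectly correlated. All three come from the combination of memory and nonlinearity, and the terms responsible for them vanish for Gaussian coefficients. We know of no earlier result on the fluctuations of the number of zeros for non-Gaussian coefficients with long memory.

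\subsection{The model and notations}
Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. For $t\in\mathbb T$, we write $|t|$ for the distance to $0$. We set $\widehat\phi(h)=\frac1{2\pi}\int_{\mathbb T}\phi(x)e^{-ihx}dx$ and normalize convolutions accordingly. Let $(X_k)$ and $(Y_k)$ be independent copies of a centered stationary Gaussian sequence with unit variance, correlation function $r$ and spectral density $\psi_G$, so that $r=\widehat\psi_G$. We consider
\[
f_n(t):=\sum_{k=1}^n H(X_k)\cos(kt)+H(Y_k)\sin(kt),
\]
and denote by $\N(f_n,I)$ its number of distinct zeros in an arc $I\subset\mathbb T$, with the value $0$ if $f_n\equiv0$. The following conditions are in force throughout.

\medskip
\begin{enumerate}
\item[{\bf (A.1)}] There are $\alpha\in(0,1)$ and $L>0$ such that $r(k)\sim Lk^{-\alpha}$ as $k\to+\infty$.
\item[{\bf (A.2)}] The density $\psi_G$ is continuous on $\mathbb T\setminus\{0\}$, and $\psi_G(x)\asymp|x|^{\alpha-1}$ there.
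\item[{\bf (A.3)}] The function $H$ is measurable, and $H(X_1)$ is centered, with unit variance and finite moments of all orders.
\end{enumerate}
\medskip

Conditions (A.1) and (A.2) hold for fractional Gaussian noise with Hurst index $1-\alpha/2$, for the FARIMA$(0,\frac{1-\alpha}2,0)$ process, and for $r(k)=(1+|k|)^{-\alpha}$.

Let $\He_j$ be the monic Hermite polynomials and $c_j:=\E[H(X_1)\He_j(X_1)]$. Thus $c_0=0$, $\sum c_j^2/j!=1$, and the coefficients of $f_n$ have spectral density $\psi=\sum_j\frac{c_j^2}{j!}\psi_G^{*j}$. The fluctuations are governed, not by the Hermite rank of $H$, but by the index
\[
q:=\begin{cases}1&\text{if } c_jc_{j+1}\neq0\text{ for some } j\geq1,\\ 2&\text{otherwise.}\end{cases}
\]
For instance, $q=2$ if $H$ is odd or even. We measure the response of the spectral density to a shift of the Gaussian sequence by the function $\psi_q$ with Fourier coefficients
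\[
\widehat\psi_q(h):=\frac1{q!}\,\frac{d^q}{dx^q}\Big|_{x=0}\Cov\big(H(X_k+x),H(X_{k+h}+x)\big).
\]
By Lemma \ref{lem.psi} below, $\psi_q/\psi$ is integrable and continuous away from $0$. Finally, we set
\[
\kappa(I):=\frac1{4\pi\sqrt3}\int_I\frac{\psi_q(t)}{\psi(t)}\,dt,\qquad
W_n:=\sum_{k=1}^n\Big(\frac{3k^2}{n^2}-1\Big)\big(\He_q(X_k)+\He_q(Y_k)\big).
\]

\subsection{Main results}
Suppose that $\beta:=q\alpha<1$. By the theorem of Dobrushin--Major and Taqqu \cite{DM79,Taq79}, the finite dimensional marginals of $n^{\beta/2-1}\sum_{k\le ns}\He_q(X_k)$ converge to those of a process $(Z_s)$ in the $q$-th Wiener chaos. It is a multiple of fractional Brownian motion if $q=1$, and of the Rosenblatt process if $q=2$. With $Z'$ an independent copy of $Z$, let
\[
W:=\int_0^1(3s^2-1)\,(dZ_s+dZ'_s).
\]

\begin{theorem}\label{theo.main}
If $\beta=q\alpha<1$, then for every arc $I\subset\mathbb T$,
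\begin{equation}\label{eq.main}
\big\|\N(f_n,I)-\E[\N(f_n,I)]-\kappa(I)W_n\big\|_{L^2(\PP)}=o\big(n^{1-\beta/2}\big).
\end{equation}
Consequently,
\[
\frac{\Var\N(f_n,I)}{n^{2-\beta}}\xrightarrow[n\to+\infty]{}\kappa(I)^2\,\frac{8\,q!\,L^q\,\beta(7-\beta)}{(1-\beta)(2-\beta)(4-\beta)(6-\beta)},
\]
and, jointly for any finite family of arcs,
\[
\frac{\N(f_n,I)-\E[\N(f_n,I)]}{n^{1-\beta/2}}\xrightarrow[n\to+\infty]{\mathrm{Law}}\kappa(I)\,W.
\]
The variable $W$ is Gaussian if $q=1$ and is not Gaussian if $q=2$. The set function $\kappa$ vanishes identically if and only if $H$ is affine.
\end{theorem}

In particular, the correlation between the counts in any two arcs with $\kappa\ne0$ tends to $\pm1$. The next statement shows that the mean sees none of this, and that the superlinear exponent disappears exactly at $q\alpha=1$.

\begin{theorem}\label{theo.mean}
For all $\alpha\in(0,1)$ and every arc $I$, we have $\E[\N(f_n,I)]/n\to|I|/(\pi\sqrt3)$. If $q\alpha\geq1$, then $\Var\N(f_n,I)=O(n^{1+\eps})$ for every $\eps>0$.
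\end{theorem}

For the random Littlewood polynomials proposed in \cite{ANP24}, we obtain the following transition.

\begin{corollary}\label{cor.sign}
Let $H=\mathrm{sign}$, and suppose that $r(h)=\int_{[0,1)}z^{|h|}\varrho(dz)$ for some probability measure $\varrho$, as is the case for $r(h)=(1+|h|)^{-\alpha}$. If $\alpha<1/2$, then $\Var\N(f_n,\mathbb T)\sim Cn^{2-2\alpha}$ with $C>0$, and the standardized number of zeros has a non-Gaussian limit law. If $\alpha\geq1/2$, the variance is $O(n^{1+\eps})$ for every $\eps>0$.
\end{corollary}

\begin{remark}
The covariance of the coefficients does not determine the order of the variance. Take $\alpha<1/2$ and $H=\He_j/\sqrt{j!}$ with $j\alpha>1$. Then $q=2$ and $\psi_2=j\psi_G^{*(j-1)}>0$, so the variance has order $n^{2-2\alpha}$. Yet the coefficients have the summable correlations $r^j$ and a continuous positive spectral density. Gaussian coefficients with this covariance give a linear variance by \cite{Gas21}.
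\end{remark}

\begin{remark}
An example with $q=1$ is the standardized exponential function, for which $\psi_1=2\psi$. The variance then has order $n^{2-\alpha}$ for all $\alpha\in(0,1)$ and all non-trivial arcs.
\end{remark}

\begin{remark}
When $q\alpha\geq1$, or when $\kappa(I)=0$, we only prove upper bounds for the variance, and no limit law.
\end{remark}

\subsection{Strategy of the proof}
For a fixed $t$, the Kac--Rice density compares two energies, that of $f_n$ and that of $f_n'$, and they weight the index $k$ differently. Long memory creates slow drifts in $(X_k)$ and $(Y_k)$. If $H$ is affine, such a drift only alters $f_n$ near $t=0$. Otherwise it modulates the energy of the coefficients at every frequency, hence the density of zeros on the whole circle. A similar mechanism was found by Giraitis and Taqqu \cite{GT99} for the Whittle estimator, which is built from quadratic forms in the observations. Here the functional is discontinuous, the coefficients may be discrete, and a precision $n^{1/2+\eps}$ is needed to reach the threshold $q\alpha=1$.

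\medskip
We condition twice. In Section \ref{sec.prelim}, we split a white noise off the Gaussian sequence, so that the coefficients become independent given the remaining field $U$. In Section \ref{sec.rice}, we show that the number of zeros equals a Kac--Rice integral depending on $U$, up to an error $n^{1/2+\eps}$ in $L^2$. As in \cite{BCP19,DNN22}, this rests on a smoothed Kac formula and a cumulant expansion. We smooth at a scale slightly above $n^{-1/2}$, where no arithmetic obstruction is visible.

\medskip
The Kac--Rice integral is a smooth function of $U$, to which Gaussian calculus applies. In Section \ref{sec.fast}, for $|t|$ of order $\tau$, we integrate out all the frequencies of $U$ above $\tau n^{-\eps}$. What remains is an explicit function of a random $2\times2$ covariance matrix, whose leading Wiener chaos is identified in Section \ref{sec.slow}. The pieces are assembled in Section \ref{sec.end}.

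\section{A hidden independent structure}\label{sec.prelim}

\subsection{Conventions and Gaussian tools}
Constants $c,C$ may depend on $r$, $H$ and a small parameter $\eps$, and $n$ is always large. We write $\|\cdot\|_p$ for the norm of $L^p(\PP)$. For deterministic $y$, the notation $F\prec y$ means that $\|F\|_p=O(n^\eta y)$ for all $p<\infty$ and $\eta>0$, uniformly in the other parameters. Such bounds are stable under products, conditional expectations and maxima over polynomially many indices. By Bernstein's inequality, a pointwise bound of this kind on a trigonometric polynomial of degree $O(n)$ also holds for its supremum. An event is \emph{negligible} if its probability is $O(n^{-10})$. On such an event, a variable $F\prec n^2$ contributes $O(1)$ in $L^2$.

Let $x$ be a centered Gaussian vector with covariance $R$. For a tensor $A$ of order $j$, put $|A|_R^2=\langle A,R^{\otimes j}A\rangle$. If $F$ is smooth and its derivatives at $x$ have all moments, the projection of $F(x)$ on the $j$-th Wiener chaos is
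\[
\Pi_jF=\frac1{j!}\sum_{\nu_1,\dots,\nu_j}\E[\partial_{\nu_1}\cdots\partial_{\nu_j}F(x)]\,\wick{x_{\nu_1}\cdots x_{\nu_j}},
\]
where colons denote Wick products. The $L^2$ norm of $\sum A_{\nu_1\dots\nu_j}\wick{x_{\nu_1}\cdots x_{\nu_j}}$ is at most $\sqrt{j!}\,|A|_R$, and for $p\geq2$ its $L^p$ norm is at most $p^{j/2}$ times its $L^2$ norm \cite{Jan97}. We also have
\begin{equation}\label{eq.poinc}
\Big\|F-\sum_{i<j}\Pi_iF\Big\|_p\le C_{p,j}\,\big\||\nabla^jF|_R\big\|_p .
\end{equation}
For $j=1$, this is the Gaussian Poincar\'e inequality in $L^p$, valid for functions with values in a Hilbert space \cite{Pis86}. The general case follows by iteration, because the derivatives of order less than $j$ of $F-\sum_{i<j}\Pi_iF$ are centered.

\subsection{Splitting off a white noise}
We index the $2n$ coefficients by $\nu=(k,\cos)$ or $\nu=(k,\sin)$, write $X_\nu$ for $X_k$ or $Y_k$ respectively, and put $a_\nu=H(X_\nu)$. With $S=f_n/\sqrt n$ and $D=\frac1n\frac d{dt}$, we have $\bS:=(S,DS)=\sum_\nu a_\nu e_\nu$, where
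\[
e_{k,\cos}(t)=\tfrac1{\sqrt n}\big(\cos kt,-\tfrac kn\sin kt\big),\qquad
e_{k,\sin}(t)=\tfrac1{\sqrt n}\big(\sin kt,\tfrac kn\cos kt\big).
\]
Bessel's inequality gives, for $g:\mathbb T\to\mathbb R^2$,
\begin{equation}\label{eq.bessel}
\sum_\nu\Big(\int_{\mathbb T} g\cdot e_\nu\,dt\Big)^2\le\frac Cn\int_{\mathbb T}|g|^2dt .
\end{equation}

Let $\sigma^2=\frac12\inf\psi_G>0$. We may assume that $X_\nu=U_\nu+\sigma\xi_\nu$. Here the $\xi_\nu$ are independent standard Gaussian variables, independent of $U$, and $U$ consists of two independent stationary Gaussian sequences with spectral density $\psi_U=\psi_G-\sigma^2$. Given $U$, the $a_\nu$ are independent, with means $m(U_\nu)$ and variances $v(U_\nu)$, where
\[
m(x):=\E[H(x+\sigma\xi)],\qquad v(x):=\Var H(x+\sigma\xi)>0 .
\]
We have $m^{(j)}(x)=\sigma^{-j}\E[H(x+\sigma\xi)\He_j(\xi)]$, and a similar formula holds with $H^2$. Hence $m$ and $v$ are smooth, and all their derivatives at $U_\nu$ have all moments. Moreover $\E[m^{(j)}(U_\nu)]=c_j$, so that
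\begin{equation}\label{eq.mchaos}
m^{(\ell)}(U_\nu)=\sum_{j\geq0}\frac{c_{\ell+j}}{j!}\wick{U_\nu^j}.
\end{equation}
The conditional mean and covariance of $\bS(t)$ are
\[
\mu(t):=\sum_\nu m(U_\nu)e_\nu(t),\qquad \Sigma(t):=\sum_\nu v(U_\nu)e_\nu(t)e_\nu(t)^{\top}.
\]
Put $\bar v=\E[v(U_\nu)]$. The covariance matrix of $U$ has norm $O(n^{1-\alpha})$. So \eqref{eq.poinc} yields, for fixed $j$ and $\bullet\in\{\cos,\sin\}$,
\begin{equation}\label{eq.env}
\sup_\theta\Big|\frac1n\sum_{k=1}^n\big(v(U_{k,\bullet})-\bar v\big)\Big(\frac kn\Big)^je^{ik\theta}\Big|\prec n^{-\alpha/2}.
\end{equation}
In particular, $\sup_t|\Sigma(t)-\bar v\Delta|\prec n^{-\alpha/2}$, where $\Delta:=\diag(1,1/3)$.

If $p_A$ is the centered Gaussian density on $\mathbb R^2$ with covariance $A$, define
\[
K(y,A):=\int_{\mathbb R}|z|\,p_A(-y_1,z-y_2)\,dz,\qquad K_0(A):=K(0,A)=\frac{\sqrt{\det A}}{\pi A_{11}} .
\]
By the Kac--Rice formula \cite{AW09}, if $\bS(t)$ is Gaussian with mean $y(t)$ and positive definite covariance $A(t)$, then $n\int_IK(y,A)\,dt$ is the expected number of zeros of $S$ in $I$. All the integrals of this form met below can be read in this way, and are therefore at most $2n$. For $A$ in a compact set of positive definite matrices,
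\begin{equation}\label{eq.K}
|\nabla_yK|+|\nabla^2_yK|+|\nabla_AK|\le C(1+|y_2|).
\end{equation}

\subsection{The spectral densities}
For $0\le\ell,\ell'\le2$, let
\[
\phi^{\ell,\ell'}:=\sum_{j\geq1}\frac{c_{\ell+j}c_{\ell'+j}}{j!}\,\psi_U^{*j}.
\]

\begin{lemma}\label{lem.psi}
\begin{enumerate}
\item[(i)] The density $\psi$ is continuous away from $0$, it is bounded below, and $\psi(x)\asymp\psi(y)$ whenever $|x|\asymp|y|$.
\item[(ii)] The $j$-th term of $\phi^{\ell,\ell'}(x)$ is $O(e^{-cj}|x|^{\alpha-1})$, the sum is continuous away from $0$, and
\begin{equation}\label{eq.psiq}
\psi_q=\frac{\E[v^{(q)}(U_\nu)]}{q!}+\sum_{\ell+\ell'=q}\frac{\phi^{\ell,\ell'}}{\ell!\,\ell'!}.
\end{equation}
\item[(iii)] If $q=2$, then $\E[v'(U_\nu)]=0$.
\item[(iv)] We have $\psi_q\equiv0$ if and only if $H$ is affine.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction from (A.2), $\psi_G^{*j}(x)$ is comparable to $|x|^{j\alpha-1}$, $\log(2\pi/|x|)$ or $1$, according as $j\alpha<1$, $j\alpha=1$ or $j\alpha>1$. Its supremum does not increase with $j$. A convolution of integrable functions which are continuous away from $0$ is again continuous away from $0$. Thus $\psi\asymp\psi_G^{*j_0}$, where $j_0$ is the Hermite rank of $H$, and (i) follows.

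Next, $\psi_U\le\psi_G$ has mean $1-\sigma^2$, so that $\psi_U^{*j}(x)\le C(1-\sigma^2)^j|x|^{\alpha-1}$. Together with $c_j^2\le j!$, this gives the bound and the continuity in (ii). Formula \eqref{eq.psiq} follows from \eqref{eq.mchaos} by differentiating
\[
\Cov\big(H(X_k+x),H(X_{k+h}+x)\big)=\mathbf 1_{h=0}\,\E[v(U_k+x)]+\Cov\big(m(U_k+x),m(U_{k+h}+x)\big).
\]

For (iii), write $\E[v'(U_\nu)]=\E[X_1H(X_1)^2]-2\E[m(U_\nu)m'(U_\nu)]$. By Parseval's identity, these two expectations are
\[
\sum_j\frac{c_j}{j!}(c_{j+1}+jc_{j-1})\qquad\text{and}\qquad\sum_j\frac{c_jc_{j+1}}{j!}(1-\sigma^2)^j,
\]
and both vanish if $q=2$.

For (iv), the affine case is clear. For $h\neq0$, \eqref{eq.psiq} shows that $\widehat\psi_q(h)$ is a power series in $r(h)$. Its $j$-th coefficient is $2c_jc_{j+1}/j!$ if $q=1$, and $(c_{j+1}^2+c_jc_{j+2})/j!$ if $q=2$. In the first case, one of them is non-zero by definition. In the second case, if $H$ is not affine, there is $j\geq1$ with $c_{j+1}\ne0$. Then $c_j=0$, and the $j$-th coefficient is non-zero. Since $r(h)$ tends to $0$ through non-zero values,  $\psi_q\not\equiv0$.
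\end{proof}

\section{A conditional Kac--Rice formula}\label{sec.rice}

The aim of this section is to replace the number of zeros by a smooth function of $U$.

\begin{prop}\label{pro.rice}
For every $\eps>0$, uniformly over all arcs $I$,
\[
\Big\|\N(f_n,I)-n\int_IK\big(\mu(t),\Sigma(t)\big)dt\Big\|_2=O(n^{1/2+\eps}).
\]
Moreover, $\|\N(f_n,I)\|_2=O((1+n|I|)\log n)$.
\end{prop}

Fix $\eps\in(0,1/4)$ and set $\delta=n^{-1/2+\eps}$. In this section, $A\lessapprox B$ means $A\le Cn^{C_0\eps}B$ with an absolute constant $C_0$. We write $\PP_U,\E_U$ for conditioning on $U$, and set $\tilde a_\nu=a_\nu-m(U_\nu)$, $\tilde S=S-\mu_1$ and $\tilde\bS=\bS-\mu$. Outside a negligible event, $\max_\nu\E_U[a_\nu^4]\le n^{\eps/4}$, and the suprema in \eqref{eq.env} are at most $n^{-\alpha/4}$ for all $j\le88$. We only consider such fields $U$. Two points $t,s$ are called \emph{far} if $|t-s|\geq n^{-1+\eps}$.

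\subsection{Characteristic functions and local counts}
Let $V$ be a subvector of $(D^j\tilde S(t))_{0\le j\le44}$, or the vector $(\tilde\bS(t),\tilde\bS(s))$ with $t,s$ far. Then $V=\sum_\nu\tilde a_\nu z_\nu$ with $|z_\nu|\le Cn^{-1/2}$.

The conditional covariance of $V$ has its eigenvalues in $[c,C]$. Indeed, replacing each $v(U_\nu)$ by $\bar v$ changes it by $O(n^{-\alpha/4})$. After this replacement, the variance of $\sum\zeta_jD^j\tilde S(t)$ tends to $\bar v\int_0^1|\sum\zeta_j(ix)^j|^2dx$, and the covariances between far points are $O(n^{-\eps})$.

Let $\Psi(\zeta)=\E_U[e^{i\zeta\cdot V}]$. A centered variable $a$ satisfies
\[
|\E [e^{ixa}]|\le\exp\big(-\tfrac12x^2\E [a^2]+C|x|^3\E[|a|^3]\big).
\]
Multiplying over $\nu$, we get
\begin{equation}\label{eq.decay}
|\Psi(\zeta)|\le e^{-c|\zeta|^2}\qquad\text{for }|\zeta|\le2n^{1/2-\eps/2}.
\end{equation}
For $|\zeta|\le2\log n$, Taylor's formula gives
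\begin{equation}\label{eq.cum}
\log\Psi(\zeta)=-\frac12\Var_U(\zeta\cdot V)-\frac i6\sum_\nu\E_U[\tilde a_\nu^3](\zeta\cdot z_\nu)^3+O(n^{-1+\eps}).
\end{equation}
Esseen's inequality \cite{Ess68} bounds the probability that $V$ lies in a given cube of side $\delta$ by $C\delta^{\dim V}\int_{|\zeta|\le1/\delta}|\Psi|$. Hence
\begin{equation}\label{eq.box}
\PP_U(V\in Q)\le C\operatorname{vol}(Q)\quad\text{for every box $Q$ with sides at least }\delta .
\end{equation}

\begin{lemma}\label{lem.jensen}
Outside a negligible event, $\sup|D\tilde S|+\sup|D^2\tilde S|\le n^\eps$, and every arc $J$ contains $O((1+n|J|)\log n)$ zeros of $DS$.
\end{lemma}

\begin{proof}
The Marcinkiewicz--Zygmund inequality gives $D^j\tilde S(t)\prec1$, whence the first claim. By \eqref{eq.box} and $n\delta^{44}\le n^{-10}$, we may assume that $\max_{1\le j\le44}|D^jS(t)|\geq\delta$ at each of the $n$ points $t\in\frac{2\pi}n\mathbb Z$. We may also assume that $\max|a_\nu|\le n$. For such a point $t$, the entire function $g(z)=DS(t+z/n)$ is $O(n^2)$ on $\{|z|\le17\}$. By Cauchy's estimates, $|g(z_0)|\geq c\delta$ for some $|z_0|\le1$. Jensen's formula at $z_0$ shows that $g$ has $O(\log n)$ zeros in $\{|z|\le7\}$.
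\end{proof}

By Rolle's theorem, the same bound holds for the number of solutions of $S=y$ in $J$, for all $y$ simultaneously. This proves the last assertion of Proposition \ref{pro.rice}.

\subsection{Smoothing the number of zeros}
Let $\varphi$ be a smooth even probability density supported in $[-1,1]$, and $\varphi_\delta=\delta^{-1}\varphi(\cdot/\delta)$. Let $\chi$ be smooth, with $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$. Define
\[
\Theta_t(y):=\varphi_\delta(\mu_1(t)+y_1)\;(|\cdot|*\varphi_\delta)(\mu_2(t)+y_2)\;\chi(y_2n^{-\eps}),\qquad
\tilde\N:=n\int_I\Theta_t(\tilde\bS(t))\,dt .
\]

\begin{lemma}\label{lem.smooth}
We have $\|\N(f_n,I)-\tilde\N\|_2\lessapprox\sqrt n$.
\end{lemma}

\begin{proof}
Consider Kac's integral
\[
\N_\delta:=n\int_I\varphi_\delta(S)|DS|\,dt=\int_{\mathbb R}\varphi_\delta(y)\N(S-y,I)\,dy .
\]
All three quantities are $O(n)$, so we may work on the event of Lemma \ref{lem.jensen}. There the cutoff $\chi$ equals $1$. Since $0\le|\cdot|*\varphi_\delta-|\cdot|\le\delta\mathbf 1_{[-\delta,\delta]}$, we have
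\[
|\tilde\N-\N_\delta|\le Cn\int_I\mathbf 1_{\{|S|\le\delta,\,|DS|\le\delta\}}\,dt.
\]
By Minkowski's inequality and \eqref{eq.box}, the right side is $O(n\delta)$ in $L^2$.

Let $M$ be the number of critical points of $S$ at which $|S|\le\delta$. On an interval of monotonicity, the levels $0$ and $y\in[-\delta,\delta]$ are attained equally often, unless $|S|\le\delta$ at an endpoint. Thus $|\N(f_n,I)-\N_\delta|\le2M+2$.

Cut $\mathbb T$ into equal cells $J_j$ of length between $\delta/2n$ and $\delta/n$. Pick $t_j\in J_j$ and put $b_j=n^\eps+\sup_{J_j}|D^2\mu_1|$. Clearly $b_j\lessapprox\sqrt n$. The bound $\sup_Jg^2\le|J|^{-1}\int_Jg^2+2\int_J|gg'|$ and Parseval's identity give $\sum b_j^2\lessapprox n/\delta$, hence $\sum b_j\lessapprox n/\delta$. If $J_j$ contains a point counted in $M$, then the event
\[
B_j:=\big\{|S(t_j)|\le\delta+\delta^2b_j,\ \ |DS(t_j)|\le\delta b_j\big\}
\]
occurs. By \eqref{eq.box}, $\PP_U(B_j)\lessapprox\delta^2b_j$, and $\PP_U(B_j\cap B_{j'})\lessapprox\delta^4b_jb_{j'}$ if $t_j,t_{j'}$ are far. Lemma \ref{lem.jensen} bounds the number of critical points in a cell, and in all the cells that are not far from it. Therefore
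\[
M^2\lessapprox\sum_j\mathbf 1_{B_j}+\sum_{t_j,t_{j'}\text{ far}}\mathbf 1_{B_j\cap B_{j'}},
\]
and the right side has conditional expectation $\lessapprox n\delta+(n\delta)^2\lessapprox n$.
\end{proof}

\subsection{Conditional mean and variance}
Put $w(t)=1+|\mu_2(t)|$, so that $\int_{\mathbb T} w^2\lessapprox1$ by Parseval's identity. The derivatives of order $j$ of $\Theta_t$ have $L^1$ norm at most $C_jn^{2\eps}w(t)\delta^{-j}$. So its Fourier transform satisfies, for every $j$,
\[
|\widehat\Theta_t(\zeta)|\le C_jn^{2\eps}w(t)(1+\delta|\zeta|)^{-j}.
\]
Let $\Psi_t$ and $\Psi_{t,s}$ be the conditional characteristic functions of $\tilde\bS(t)$ and of $(\tilde\bS(t),\tilde\bS(s))$, with $t,s$ far. Fourier inversion gives
\[
\E_U[\Theta_t(\tilde\bS(t))]=(2\pi)^{-2}\int\widehat\Theta_t(\zeta)\Psi_t(\zeta)\,d\zeta,
\]
and a similar formula for two points. By the last bound and \eqref{eq.decay}, these integrals may be restricted to $|\zeta|,|\zeta'|\le\log n$, with an error smaller than any power of $n$.

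\medskip
\noindent\emph{The mean.} By \eqref{eq.cum}, replacing $\tilde\bS(t)$ by a centered Gaussian vector with covariance $\Sigma(t)$ changes $\E_U[\Theta_t]$ by $\lessapprox w(t)/\sqrt n$. For the Gaussian vector, the cutoff $\chi$ can be removed, with an error smaller than any power of $n$. The expectation is then an average of $K(\mu(t)-y,\Sigma(t))$ over $y\in[-\delta,\delta]^2$. Using \eqref{eq.K} and integrating in $t$, we obtain
\begin{equation}\label{eq.condmean}
\Big|\E_U[\tilde\N]-n\int_IK(\mu,\Sigma)\,dt\Big|\lessapprox\sqrt n .
\end{equation}

\medskip
\noindent\emph{The variance.} Cut $I$ into equal windows of length at most $1/n$, using as few as possible. The contribution of a window to $\tilde\N$ is at most $C$ plus its contribution to $\N_\delta$. By Lemma \ref{lem.jensen}, it is $O(\log n)$ in $L^2$. So the $O(n^{1+\eps})$ pairs of windows at distance less than $n^{-1+\eps}$ contribute $\lessapprox n$ to the expectation of $\Var_U\tilde\N$.

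For far points, let $\Sigma_{t,s}=\sum_\nu v(U_\nu)e_\nu(t)e_\nu(s)^\top$. Let $\gamma_{t,s}$ be the sum of the moduli of the conditional third cumulants of $(\tilde\bS(t),\tilde\bS(s))$ that involve both points. Both quantities are bounded by a negative power of $n$. So \eqref{eq.cum} gives, for $|\zeta|,|\zeta'|\le\log n$,
\[
\big|\Psi_{t,s}(\zeta,\zeta')-\Psi_t(\zeta)\Psi_s(\zeta')\big(1-\zeta^\top\Sigma_{t,s}\zeta'\big)\big|\lessapprox|\Sigma_{t,s}|^2+\gamma_{t,s}+n^{-1}.
\]
Set $g(t)=(2\pi)^{-2}\int_{|\zeta|\le\log n}i\zeta\,\widehat\Theta_t(\zeta)\Psi_t(\zeta)\,d\zeta$. This is a real vector with $|g(t)|\lessapprox w(t)$, and
\begin{equation}\label{eq.cov}
\big|\Cov_U(\Theta_t,\Theta_s)-g(t)^\top\Sigma_{t,s}\,g(s)\big|\lessapprox w(t)w(s)\big(|\Sigma_{t,s}|^2+\gamma_{t,s}+n^{-1}\big).
\end{equation}

By Parseval's identity, $\sup_t\int|\Sigma_{t,s}|^2ds\lessapprox n^{-1}$, and likewise with $t$ and $s$ exchanged. In each mixed third cumulant, one of the two points appears only once. Parseval's identity in that variable gives $\iint\gamma_{t,s}^2\lessapprox n^{-2}$. Using $2w(t)w(s)\le w(t)^2+w(s)^2$ for the first term and the Cauchy--Schwarz inequality for the second, we see that the right side of \eqref{eq.cov} has integral $\lessapprox1/n$.

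The integral of $g(t)^\top\Sigma_{t,s}\,g(s)$ over $I^2$ equals $\sum_\nu v(U_\nu)(\int_Ig\cdot e_\nu)^2$, which is $\lessapprox1/n$ by \eqref{eq.bessel}. The pairs of close windows contribute $\lessapprox n^{-1}\int w^2$ to this integral. Multiplying by $n^2$, we conclude that $\|\tilde\N-\E_U[\tilde\N]\|_2\lessapprox\sqrt n$. Together with Lemma \ref{lem.smooth} and \eqref{eq.condmean}, this proves Proposition \ref{pro.rice}, since $\eps$ is arbitrary.\qed

\section{Integrating out the fast frequencies}\label{sec.fast}

In this section and the next one, $\eps>0$ is small, $\tau\in[n^{-1/2},\pi/2]$, and $t$ belongs to a measurable set $T\subset\{\tau<|t|\le2\tau\}$. All bounds are uniform in $\tau$ and $t$. Set
\[
\lambda:=\tau n^{-\eps},\qquad\Lambda:=\lambda^{\alpha-1}.
\]
We split $U=u+U'$ into independent fields, where the \emph{slow field} $u$ has spectral density $\psi_u=\psi_U\mathbf 1_{[-\lambda,\lambda]}$. Then $U'$ has a spectral density, and hence a covariance matrix, bounded by $C\Lambda$. Writing $\E_u$ for conditioning on $u$, we deduce from \eqref{eq.poinc} that
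\begin{equation}\label{eq.fast}
|\nabla_UF|\prec y\quad\Longrightarrow\quad F-\E_u[F]\prec\Lambda^{1/2}y .
\end{equation}
The mean and covariance of $\bS(t)$ given $u$ are
\[
\mu_u:=\E_u[\mu],\qquad\Sigma_u:=\Sigma_u^0+\Cov_u(\mu),\quad\text{where }\Sigma_u^0:=\E_u[\Sigma].
\]

We shall use two simple facts. First, for a fixed polynomial $p$, Abel summation gives
\begin{equation}\label{eq.abel}
\Big|\sum_{k=1}^np(k/n)e^{ik\theta}\Big|\le\frac C{|\theta|}.
\end{equation}
Second, the stationary sequence $\wick{u_k^j}$ has a spectral measure carried by $[-j\lambda,j\lambda]$, with mass $j!\,(\Var u_k)^j$, and $\Var u_k\le C\lambda^\alpha$.

\begin{lemma}\label{lem.mu}
We have $\mu_u(t)\prec\lambda^{\alpha/2}/(\tau\sqrt n)$ and $\mu(t)\prec\Lambda^{1/2}$.
\end{lemma}

\begin{proof}
By \eqref{eq.mchaos}, $\mu_u=\sum_{j\geq1}\frac{c_j}{j!}\sum_\nu\wick{u_\nu^j}\,e_\nu$. The $j$-th term has $L^2$ norm at most $C(C\lambda^\alpha)^{j/2}\sqrt n$. If $j\le n^\eps/2$, then $j\lambda\le\tau/2$, and \eqref{eq.abel} allows us to replace $\sqrt n$ by $1/(\tau\sqrt n)$. The $L^p$ norm is larger by at most $p^{j/2}$. As $\lambda^\alpha=O(n^{-\alpha\eps})$, summing over $j$ gives the first bound. The second one follows from \eqref{eq.fast}.
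\end{proof}

\begin{prop}\label{pro.fast}
We have
\[
\Big\|n\int_TK(\mu,\Sigma)\,dt-n\int_TK_0(\Sigma_u)\,dt\Big\|_2\le Cn^{1/2+3\eps}(1+\tau^{2\alpha-1}).
\]
\end{prop}

\begin{proof}
By \eqref{eq.env}, outside negligible events, $\Sigma(t)$ and $\Sigma_u^0(t)$ stay in a small neighborhood of $\bar v\Delta$ for all $t$. For $\Sigma_u^0$, this event depends only on $u$. So \eqref{eq.K} applies, and its right side is $\prec\Lambda^{1/2}$ at $y=\mu(t)$. We make four replacements.

\medskip
\noindent\emph{Freezing the covariance.} By \eqref{eq.fast}, $\Sigma-\Sigma_u^0\prec(\Lambda/n)^{1/2}$. So the first integral differs from $\Phi:=n\int_TK(\mu,\Sigma_u^0)\,dt$ by $\prec\sqrt n\,\tau\Lambda$.

\medskip
\noindent\emph{Concentration.} For fixed $u$, we have $\partial_\nu\Phi=m'(U_\nu)\,n\int_T\nabla_yK\cdot e_\nu\,dt$. By \eqref{eq.bessel}, $|\nabla\Phi|\prec(n\tau\Lambda)^{1/2}$. Hence $\Phi-\E_u[\Phi]\prec\sqrt{n\tau}\,\Lambda$.

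\medskip
\noindent\emph{Gaussian approximation.} We use the second order Poincar\'e method of \cite{Cha09}. Fix $u$ and $t$. Write $U'=Ax$ with $x$ a standard Gaussian vector and $\|A\|^2\le C\Lambda$, and let $F(x)=\mu(t)-\mu_u(t)$. Its two components satisfy
\[
|\nabla F_j|\le C\Lambda^{1/2}\max_\nu|m'(U_\nu)|,\qquad\|\nabla^2F_j\|_{\rm op}\le C\Lambda n^{-1/2}\max_\nu|m''(U_\nu)| .
\]
With $x'$ an independent copy of $x$, put
\[
\Gamma_{jj'}(x):=\int_0^1\E_{x'}\big\langle\nabla F_j(x),\nabla F_{j'}(\theta x+\sqrt{1-\theta^2}\,x')\big\rangle\,d\theta .
\]
The Gaussian covariance identity gives $\E_u[g(F)F_{j'}]=\sum_j\E_u[\partial_jg(F)\Gamma_{jj'}]$ for smooth $g$. In particular, $\E_u[\Gamma]=\Cov_u(\mu)$. The bounds above give $\nabla_x\Gamma\prec\Lambda^{3/2}n^{-1/2}$, so $\Gamma-\Cov_u(\mu)\prec\Lambda^{3/2}n^{-1/2}$ by \eqref{eq.poinc}.

Given $u$, let $G$ be an independent centered Gaussian vector with covariance $\Cov_u(\mu)$, and let $g=K(\mu_u+\cdot\,,\Sigma_u^0)$. Then $G\prec\Lambda^{1/2}$ and $\E_u[g(G)]=K(\mu_u,\Sigma_u)$. Moreover,
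\[
\E_u[g(F)-g(G)]=\frac12\int_0^1\E_u\big\langle\nabla^2g(\sqrt\theta F+\sqrt{1-\theta}\,G),\,\Gamma-\Cov_u(\mu)\big\rangle\,d\theta\prec\frac{\Lambda^2}{\sqrt n}.
\]
Thus $\E_u[\Phi]-n\int_TK(\mu_u,\Sigma_u)\,dt\prec\sqrt n\,\tau\Lambda^2$.

\medskip
\noindent\emph{Removing the mean.} We have
\[
K(\mu_u,\Sigma_u)-K_0(\Sigma_u)=\E_u\big[K(\mu_u+G,\Sigma_u^0)-K(G,\Sigma_u^0)\big].
\]
By \eqref{eq.K} and Lemma \ref{lem.mu}, this is $\prec\Lambda^{1/2}\lambda^{\alpha/2}/(\tau\sqrt n)$. The total cost is $\prec\sqrt n\,\lambda^{\alpha-1/2}$.

\medskip
Since $\Lambda\le n^\eps\tau^{\alpha-1}$ and $\tau^{\alpha-1/2}\le1+\tau^{2\alpha-1}$, each of the four errors obeys the announced bound.
\end{proof}

\section{The covariance in the slow field}\label{sec.slow}

We now describe the random matrix $\Sigma_u(t)$. Write $\bar\Sigma(t)=\E[\Sigma_u(t)]$.

\subsection{The mean}
\begin{lemma}\label{lem.bar}
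The eigenvalues of $\bar\Sigma(t)$ are comparable to $\psi(t)$. For fixed $\tau$ and $t$, we have $\bar\Sigma(t)\to\psi(t)\Delta$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.mu}, $\bar\Sigma=\Cov(\bS)-\E[\mu_u\mu_u^\top]=\Cov(\bS)+o(1)$. For a unit vector $\zeta$,
\[
\Var(\zeta\cdot\bS(t))=\frac1{2\pi}\int_{\mathbb T}\psi(t-x)\,\frac1n\Big|\sum_{k=1}^n\Big(\zeta_1+i\zeta_2\frac kn\Big)e^{ikx}\Big|^2dx .
\]
The kernel has mean $\zeta^\top\Delta\zeta+O(1/n)$, and it is $O(1/(n|x|^2))$ by \eqref{eq.abel}. The region $|x|>\tau/2$ therefore carries a mass $O(1/(n\tau))$, and contributes $O(1/(n\tau^2))=O(1)$ to the integral. Both claims follow from Lemma \ref{lem.psi}(i).
\end{proof}

\subsection{The chaos expansion}
Let $R$ be the covariance matrix of $u$, and set
\[
\omega_j:=\frac1n\sum_{|h|\le n}|r(h)|^j .
\]
Thus $\omega_j\asymp n^{-j\alpha}$ if $j\alpha<1$, and $\omega_j=O(n^{-1}\log n)$ otherwise. Denote by $R^{\circ\ell}$ the entrywise power of $R$, with $R^{\circ0}$ the all-ones matrix. In the order of quadratic forms, $R$ is at most the covariance matrix of $(X_\nu)$. By Schur's product theorem, the same holds for their entrywise powers. Hence, for $\ell\geq1$,
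\[
\|R^{\circ\ell}\|_{\rm op}\le n\omega_\ell,\qquad\|R^{\circ\ell}\|_{\rm HS}^2\le2n^2\omega_{2\ell}.
\]

Let $(\delta_\nu)$ be the canonical basis of $\mathbb R^{2n}$. Consider a tensor
\begin{equation}\label{eq.tensor}
A=\sum_{\nu,\nu'}B_{\nu\nu'}\,x_\nu y_{\nu'}\,\delta_\nu^{\otimes\ell}\otimes\delta_{\nu'}^{\otimes\ell'},\qquad|x_\nu|,|y_\nu|\le n^{-1/2}.
\end{equation}
With $\tilde B_{\nu\nu'}=B_{\nu\nu'}x_\nu y_{\nu'}$, we have $|A|_R^2=\operatorname{tr}(\tilde B^\top R^{\circ\ell}\tilde BR^{\circ\ell'})$ and $\|\tilde B\|_{\rm op}\le\|B\|_{\rm op}/n$. It follows that
\begin{equation}\label{eq.trace}
|A|_R^2\le C\|B\|_{\rm op}^2\times\begin{cases}\omega_{\ell+\ell'}&\text{if exactly one of $\ell,\ell'$ is zero},\\ \sqrt{\omega_{2\ell}\,\omega_{2\ell'}}&\text{if }\ell,\ell'\geq1.\end{cases}
\end{equation}

Now regard
\[
\Sigma_u=\sum_\nu\E_u[v(U_\nu)]\,e_\nu e_\nu^\top+\sum_{\nu,\nu'}\Cov_u\big(m(U_\nu),m(U_{\nu'})\big)\,e_\nu e_{\nu'}^\top
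\]
as a function of $u$. Up to permutations of the tensor factors, the $j$-th derivative of each entry is a sum of at most $2^j+1$ tensors \eqref{eq.tensor} with $\ell+\ell'=j$. The matrix $B$ is either $\diag(\E_u[v^{(j)}(U_\nu)])$, with $\ell'=0$, or
\[
B^{\ell,\ell'}_{\nu\nu'}:=\Cov_u\big(m^{(\ell)}(U_\nu),m^{(\ell')}(U_{\nu'})\big).
\]
The conditional Poincar\'e inequality gives
\[
\Var_u\Big(\sum_\nu z_\nu m^{(\ell)}(U_\nu)\Big)\le C\Lambda|z|^2\max_\nu\E_u\big[m^{(\ell+1)}(U_\nu)^2\big].
\]
By the Cauchy--Schwarz inequality, we conclude that $\|B\|_{\rm op}\prec\Lambda$ in all cases.

By \eqref{eq.mchaos}, the matrix $\E[B^{\ell,\ell'}]$ consists of two equal Toeplitz blocks, one for the cosines and one for the sines, with symbol
\[
\phi^{\ell,\ell'}_\lambda:=\sum_{j\geq1}\frac{c_{\ell+j}c_{\ell'+j}}{j!}\big(\psi_U^{*j}-\psi_u^{*j}\big).
\]
For either block, define
\[
\mathcal T_{\ell,\ell'}(\phi):=\sum_{k,k'=1}^n\widehat\phi(k-k')\,e_k(t)e_{k'}(t)^\top\,\wick{u_k^\ell u_{k'}^{\ell'}}.
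\]
Then, for $j=1,2$, the projection $\Pi_j\Sigma_u(t)$ is the sum over the two blocks of
\begin{equation}\label{eq.proj}
\frac{\E[v^{(j)}(U_\nu)]}{j!}\,\mathcal T_{j,0}(1)+\sum_{\ell+\ell'=j}\frac{\mathcal T_{\ell,\ell'}(\phi_\lambda^{\ell,\ell'})}{\ell!\,\ell'!}.
\end{equation}

\begin{lemma}\label{lem.rem}
We have $\Sigma_u-\bar\Sigma\prec\Lambda\,\omega_q^{1/2}$. If $\beta=q\alpha<1$, there is $\eta_0>0$, depending only on $\alpha$ and $q$, such that
\[
\Sigma_u-\bar\Sigma-\Pi_q\Sigma_u\prec\Lambda\,n^{-\beta/2-\eta_0}.
\]
\end{lemma}

\begin{proof}
If $q=2$, then $\phi_\lambda^{1,0}=\phi_\lambda^{0,1}=0$. Hence $\Pi_1\Sigma_u=0$, by \eqref{eq.proj} and Lemma \ref{lem.psi}(iii). We now apply \eqref{eq.poinc} and \eqref{eq.trace}. Taking $j=q$ gives the first claim. Taking $j=q+1$, we find $\omega_q$ replaced by $\omega_2$ if $q=1$, and by $\omega_3+\sqrt{\omega_2\omega_4}$ if $q=2$. When $q\alpha<1$, this is smaller than $\omega_q\asymp n^{-\beta}$ by a power of $n$.
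\end{proof}

\subsection{The leading term}
\begin{lemma}\label{lem.lead}
Suppose that $\beta<1$ and $\eps<1-\beta$. Then
\[
\|\Pi_q\Sigma_u(t)\|_2\le C\tau^{\alpha-1}n^{-\beta/2}+\frac C{n\tau^2}.
\]
Moreover, for fixed $\tau$ and fixed $t\neq\pi$, up to an error $o(n^{-\beta/2})$ in $L^2$,
\[
\Pi_q\Sigma_u(t)=\frac{\psi_q(t)}{2n}\sum_{k=1}^n\diag\Big(1,\frac{k^2}{n^2}\Big)\big(\He_q(X_k)+\He_q(Y_k)\big).
\]
\end{lemma}

\begin{proof}
Let $\ell+\ell'=q$ and $\mathcal T=\mathcal T_{\ell,\ell'}$. A Toeplitz matrix has norm at most the supremum of its symbol. So \eqref{eq.trace} gives
\begin{equation}\label{eq.T1}
\|\mathcal T(\phi)\|_2\le Cn^{-\beta/2}\sup|\phi| .
\end{equation}
If $\phi$ is supported in $[-\tau/2,\tau/2]$, we also have
\begin{equation}\label{eq.T2}
\|\mathcal T(\phi)\|_2\le\frac C{n\tau^2}\int_{\mathbb T}|\phi| .
\end{equation}
Indeed, the tensor defining an entry of $\mathcal T(\phi)$ is
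\[
\frac1{2\pi}\int\phi(z)\,\Big(\sum_kx_ke^{-ikz}\delta_k^{\otimes\ell}\Big)\otimes\Big(\sum_ky_ke^{ikz}\delta_k^{\otimes\ell'}\Big)dz,
\]
where $x_k,y_k$ are entries of $e_k(t)$. The spectral measures involved are carried by $[-2\lambda,2\lambda]$, and $|z\pm t|\geq\tau/2$. By \eqref{eq.abel}, each factor has norm $O(1/(\tau\sqrt n))$, which proves \eqref{eq.T2}.

We have $0\le\psi_u^{*j}\le\psi_U^{*j}$, and $\psi_u^{*j}$ vanishes on $\{|z|>\tau/2\}$ for $j\le n^\eps/2$. By Lemma \ref{lem.psi}(ii), $\phi_\lambda^{\ell,\ell'}$ is therefore bounded in $L^1$. On $\{|z|>\tau/2\}$, it is $O(\tau^{\alpha-1})$, and it converges uniformly to $\phi^{\ell,\ell'}$ when $\tau$ is fixed. The first claim follows from \eqref{eq.proj}, \eqref{eq.T1} and \eqref{eq.T2}.

Now fix $\tau$, $t$ and $\eta>0$. Choose an even trigonometric polynomial $P$ within $\eta$ of $\phi^{\ell,\ell'}$ on $\{|z|\geq\tau/2\}$. By \eqref{eq.T1} and \eqref{eq.T2},
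\[
\|\mathcal T(\phi^{\ell,\ell'}_\lambda-P)\|_2\le(C\eta+o(1))\,n^{-\beta/2}.
\]
In $\mathcal T(P)$, only finitely many lags $h=k-k'$ occur. For each of them, we simplify the sum in two steps.

First, if $\ell=\ell'=1$, we may replace $\wick{u_ku_{k-h}}$ by $\wick{u_k^2}$. Indeed, the covariance matrix of $(u_k-u_{k-h})_k$ is at most $h^2\lambda^2R$. By Schur's theorem, the cost is $O(\lambda n^{-\beta/2})$, and $\lambda\to0$. In the other cases, the Wick product is already a power of a single variable.

Second, the product formulas for sines and cosines write $e_ke_{k-h}^\top$, up to $O(n^{-2})$, as
\[
\frac{\cos ht}{2n}\diag\Big(1,\frac{k^2}{n^2}\Big)+\frac{\sin ht}{2n}\begin{pmatrix}0&k/n\\-k/n&0\end{pmatrix}
\]
plus terms of the form $n^{-1}p(k/n)e^{\pm2ikt}$, with $p$ a polynomial. Since $2t\ne0$ in $\mathbb T$, the latter contribute $O(1/n)$ by \eqref{eq.abel}. So do shifts of the index and boundary terms. The terms in $\sin ht$ cancel in the sum over $h$, because $P$ is even. Hence
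\[
\mathcal T(P)=\frac{P(t)}{2n}\sum_k\diag\Big(1,\frac{k^2}{n^2}\Big)\wick{u_k^q}+o(n^{-\beta/2})\quad\text{in }L^2.
\]

Finally, $\wick{u_\nu^q}=\E_u[\He_q(X_\nu)]$, and $X-u$ has a spectral density bounded by $C\Lambda$. By the Poincar\'e inequality, replacing $\wick{u_\nu^q}$ by $\He_q(X_\nu)$ costs $O((\Lambda/n)^{1/2})=o(n^{-\beta/2})$. We let $\eta\to0$, sum the terms of \eqref{eq.proj}, and recognize \eqref{eq.psiq}.
\end{proof}

\section{Proofs of the main results}\label{sec.end}

\subsection{Linearization}
Set $\tau_*=n^{-\beta/2-\eps}$ if $\beta<1$, with $\eps$ so small that $\tau_*\geq n^{-1/2}$. Set $\tau_*=n^{-1/2}$ if $\beta\geq1$. For the $O(\log n)$ values $\tau=2^{-j}\pi\geq\tau_*$, $j\geq1$, let $T_\tau=I\cap\{\tau<|t|\le2\tau\}$. On each $T_\tau$ we use the corresponding slow field $u$. The rest of $I$ lies in $\{|t|\le2\tau_*\}$. By Proposition \ref{pro.rice}, its number of zeros is $O(n\tau_*\log n)$ in $L^2$.

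The function $K_0$ is smooth and homogeneous of degree $0$ on positive definite matrices. By Lemma \ref{lem.bar}, $K_0(\bar\Sigma)$ and its differential $dK_0(\bar\Sigma)$ are bounded. Outside a negligible event we have $\Sigma_u\geq\Sigma_u^0\geq c$, and then
\[
\big|K_0(\Sigma_u)-K_0(\bar\Sigma)-dK_0(\bar\Sigma)[\Sigma_u-\bar\Sigma]\big|\le C|\Sigma_u-\bar\Sigma|^2 .
\]
This is Taylor's formula if $|\Sigma_u-\bar\Sigma|\le c\psi(t)$. Otherwise $|\Sigma_u-\bar\Sigma|$ is bounded below, and $K_0(\Sigma_u)\le C|\Sigma_u|^{1/2}\le C|\Sigma_u-\bar\Sigma|^{1/2}$, so the inequality still holds. Combining it with Propositions \ref{pro.rice} and \ref{pro.fast} and Lemma \ref{lem.rem}, we get
\begin{equation}\label{eq.lin}
\N(f_n,I)=\sum_\tau n\int_{T_\tau}K_0(\bar\Sigma)\,dt+\sum_\tau n\int_{T_\tau}dK_0(\bar\Sigma)[\Sigma_u-\bar\Sigma]\,dt+\mathcal R_n,
\end{equation}
where the first sum is deterministic, the second one is centered, and
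\[
\|\mathcal R_n\|_2\le C\log n\,\Big(n\tau_*+n^{3\eps}\big(\sqrt n+n\omega_q\big)\big(1+\tau_*^{2\alpha-1}\big)\Big).
\]

If $\beta\geq1$, then $q=2$ and $\alpha\geq1/2$, so that $\|\mathcal R_n\|_2=O(n^{1/2+4\eps})$. If $\beta<1$, we claim that $\|\mathcal R_n\|_2=o(n^{1-\beta/2})$ for small $\eps$. This is clear for the term $n\tau_*\log n$. For the other terms, it suffices to check that
\[
\frac12+\frac\beta2(1-2\alpha)_+<1-\frac\beta2\qquad\text{and}\qquad1-\beta+\frac\beta2(1-2\alpha)_+<1-\frac\beta2 .
\]
The second inequality is obvious. The first one reads $\beta<1$ if $\alpha\geq1/2$. If $\alpha<1/2$, it reads $q\alpha(1-\alpha)<1/2$, which holds because $q\le2$ and $\alpha(1-\alpha)<1/4$.

\subsection{Proof of Theorem \ref{theo.mean}}
Take expectations in \eqref{eq.lin}. By Lemma \ref{lem.bar} and bounded convergence,
\[
\frac{\E[\N(f_n,I)]}n\longrightarrow|I|\,K_0(\Delta)=\frac{|I|}{\pi\sqrt3}.
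\]
If $\beta\geq1$, Lemma \ref{lem.rem} shows that each term of the centered sum is $\prec n\tau\Lambda n^{-1/2}\le Cn^{1/2+\eps}$. The bound on the variance follows, since $\eps$ is arbitrary.\qed

\subsection{Proof of Theorem \ref{theo.main}}
By Lemma \ref{lem.rem}, for small $\eps$ we may replace $\Sigma_u-\bar\Sigma$ by $\Pi_q\Sigma_u$ in \eqref{eq.lin}, at a cost $o(n^{1-\beta/2})$ in $L^2$. Fix $\tau_0>0$. By the first part of Lemma \ref{lem.lead}, the values $\tau\le\tau_0$ contribute at most
\[
C\sum_{\tau_*\le\tau\le\tau_0}\big(\tau^\alpha n^{1-\beta/2}+\tau^{-1}\big)\le C\tau_0^\alpha\,n^{1-\beta/2}+C\sqrt n
\]
to the centered sum. For the finitely many other values of $\tau$, we use the second part of Lemma \ref{lem.lead}, Lemma \ref{lem.bar}, bounded convergence in $t$, and the identity
\[
dK_0\big(\psi(t)\Delta\big)[A]=\frac{3A_{22}-A_{11}}{2\pi\sqrt3\,\psi(t)} .
\]
Their total contribution is $W_n\sum_{\tau>\tau_0}\kappa(T_\tau)+o(n^{1-\beta/2})$. Letting $\tau_0\to0$, we obtain \eqref{eq.main}.

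Let $p(s)=3s^2-1$. By (A.1),
\[
\frac{\Var W_n}{n^{2-\beta}}\longrightarrow2\,q!\,L^q\iint_{[0,1]^2}\frac{p(s)p(s')}{|s-s'|^\beta}\,ds\,ds' .
\]
Since $\int_0^{1-x}p(s)p(s+x)\,ds=\frac45-\frac52x+2x^3-\frac3{10}x^5$, the double integral equals
\[
\frac{4\beta(7-\beta)}{(1-\beta)(2-\beta)(4-\beta)(6-\beta)}.
\]
Replacing $p$ by a uniformly close step function changes $n^{\beta/2-1}W_n$ by a small amount in $L^2$, uniformly in $n$. Hence $n^{\beta/2-1}W_n\to W$ in law by \cite{DM79,Taq79}, and $\Var W$ is the positive limit just computed. If $q=2$, then $W$ is a non-zero element of the second Wiener chaos. Its fourth cumulant is positive, so it is not Gaussian. The last assertion is Lemma \ref{lem.psi}(iv).\qed

\subsection{Proof of Corollary \ref{cor.sign}}
Since $H$ is odd, $q=2$, and we only need to show that $\kappa(\mathbb T)\neq0$. Let $h\ne0$ and $r=r(h)$. In the sense of distributions,
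\[
\E[H'(X_k)H'(X_{k+h})]=\frac{2}{\pi\sqrt{1-r^2}},\qquad\E[H''(X_k)H(X_{k+h})]=\frac{-2r}{\pi\sqrt{1-r^2}} .
\]
Moreover, $\E[H(X_k+x)]^2=\frac2\pi x^2+O(x^4)$. Hence
\[
\widehat\psi_2(h)=\frac2\pi\left(\sqrt{\frac{1-r(h)}{1+r(h)}}-1\right),
\]
and this formula also holds for $h=0$, because $H^2=1$.

Next, $\widehat\psi(h)=\frac2\pi\arcsin r(h)$ is a convex combination of powers of $r(h)$. It is thus again the moment sequence of a probability measure $\varrho'$ on $[0,1)$. With $s=1-\cos t$, we get
\[
\psi(t)=\int\frac{1-z^2}{(1-z)^2+2zs}\,\varrho'(dz),
\]
which is a Stieltjes function of $s$. The reciprocal of a non-zero Stieltjes function is a Bernstein function \cite[Theorem 7.3]{SSV12}. As $\psi(t)\to\infty$ when $t\to0$, this gives
\[
\frac1{\psi(t)}=bs+\int_0^\infty(1-e^{-xs})\,\varsigma(dx)
\]
for some $b\geq0$ and some positive measure $\varsigma$. The function $e^{-x(1-\cos t)}$ is the characteristic function of a symmetric law on $\mathbb Z$. Therefore $1/\psi(t)=\sum_{h\geq1}g_h(1-\cos ht)$, with $g_h\geq0$ and $\sum g_h=\frac1{2\pi}\int1/\psi\in(0,\infty)$. We conclude that
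\[
\frac1{2\pi}\int_{\mathbb T}\frac{\psi_2}\psi=\sum_{h\geq1}g_h\big(\widehat\psi_2(0)-\widehat\psi_2(h)\big)=-\frac2\pi\sum_{h\geq1}g_h\sqrt{\frac{1-r(h)}{1+r(h)}}<0 .
\]
The corollary now follows from Theorems \ref{theo.main} and \ref{theo.mean}.\qed

\begin{thebibliography}{DNN22}

\bibitem[ADP19]{ADP19}
J.~Angst, F.~Dalmao, and G.~Poly.
On the real zeros of random trigonometric polynomials with dependent coefficients.
{\em Proc. Amer. Math. Soc.}, 147:205--214, 2019.

\bibitem[AL13]{AL13}
J.-M. Aza\"{\i}s and J.~R. Le\'on.
CLT for crossings of random trigonometric polynomials.
{\em Electron. J. Probab.}, 18, 2013.

\bibitem[ANP24]{ANP24}
J.~Angst, O.~Nguyen, and G.~Poly.
Roots of random trigonometric polynomials with general dependent coefficients.
arXiv:2409.15057, 2024.

\bibitem[APP22]{APP22}
J.~Angst, T.~Pautrel, and G.~Poly.
Real zeros of random trigonometric polynomials with dependent coefficients.
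{\em Trans. Amer. Math. Soc.}, 375:7209--7260, 2022.

\bibitem[AW09]{AW09}
J.-M. Aza\"{\i}s and M.~Wschebor.
{\em Level sets and extrema of random processes and fields}.
Wiley, 2009.

\bibitem[BCP19]{BCP19}
V.~Bally, L.~Caramellino, and G.~Poly.
Non universality for the variance of the number of real roots of random trigonometric polynomials.
{\em Probab. Theory Related Fields}, 174:887--927, 2019.

\bibitem[Cha09]{Cha09}
S.~Chatterjee.
Fluctuations of eigenvalues and second order Poincar\'e inequalities.
{\em Probab. Theory Related Fields}, 143:1--40, 2009.

\bibitem[DM79]{DM79}
R.~L. Dobrushin and P.~Major.
Non-central limit theorems for non-linear functionals of Gaussian fields.
{\em Z. Wahrsch. Verw. Gebiete}, 50:27--52, 1979.

\bibitem[DNN22]{DNN22}
Y.~Do, H.~H. Nguyen, and O.~Nguyen.
Random trigonometric polynomials: universality and non-universality of the variance for the number of real roots.
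{\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 58:1460--1504, 2022.

\bibitem[Ess68]{Ess68}
C.~G. Esseen.
On the concentration function of a sum of independent random variables.
{\em Z. Wahrsch. Verw. Gebiete}, 9:290--308, 1968.

\bibitem[Fla17]{Fla17}
H.~Flasche.
Expected number of real roots of random trigonometric polynomials.
{\em Stochastic Process. Appl.}, 127:3928--3942, 2017.

\bibitem[Gas21]{Gas21}
L.~Gass.
Variance of the number of zeros of dependent Gaussian trigonometric polynomials.
arXiv:2103.08002, 2021.

\bibitem[GT99]{GT99}
L.~Giraitis and M.~S. Taqqu.
Whittle estimator for finite-variance non-Gaussian time series with long memory.
{\em Ann. Statist.}, 27:178--203, 1999.

\bibitem[GW11]{GW11}
A.~Granville and I.~Wigman.
The distribution of the zeros of random trigonometric polynomials.
{\em Amer. J. Math.}, 133:295--357, 2011.

\bibitem[Jan97]{Jan97}
S.~Janson.
{\em Gaussian Hilbert spaces}.
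Cambridge University Press, 1997.

\bibitem[Pis86]{Pis86}
G.~Pisier.
Probabilistic methods in the geometry of Banach spaces.
In {\em Probability and analysis}, Lecture Notes in Math. 1206, pages 167--241. Springer, 1986.

\bibitem[SSV12]{SSV12}
R.~L. Schilling, R.~Song, and Z.~Vondra\v{c}ek.
{\em Bernstein functions}.
De Gruyter, second edition, 2012.

\bibitem[Taq79]{Taq79}
M.~S. Taqqu.
Convergence of integrated processes of arbitrary Hermite rank.
{\em Z. Wahrsch. Verw. Gebiete}, 50:53--83, 1979.

\end{thebibliography}
\end{document}
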